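# A short proof that Thompson sampling learns zero-sum games with a unique equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Ariu and Wang proved that Thompson sampling in self-play on a zero-sum matrix game with a unique equilibrium has expected cumulative duality gap $O(\sqrt T)$, and $O(\log T)$ if the equilibrium is pure. We give a short, self-contained proof. A one-dimensional Cheeger inequality bounds the probability of choosing a wrong support by the sampling error at the entry that is actually observed, and these errors are easy to sum. Two complements recover the exact coefficient of $\sqrt T$ and improve the dependence of the leading constants on the dimension.

## 1. The theorem and what is new

Let $A\in\mathbb R^{m\times n}$, with $m,n\ge2$, be an unknown payoff matrix in which the row player maximizes. For mixed strategies $x,y$ put
$$\operatorname{Gap}(x,y)=\max_i(Ay)_i-\min_j(x^\top A)_j .$$
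Observing an entry $a=(i,j)$ returns $A_a$ plus independent $\mathcal N(0,\sigma^2)$ noise.

The algorithm *Nash-TS* first plays every entry once. Then, in rounds $t=1,2,\dots$, it does the following.

1. It draws a matrix $B_t$ with independent entries $B_{t,a}\sim\mathcal N(\hat A_{t,a},\sigma^2/N_{t,a})$. Here $N_{t,a}$ is the number of earlier observations of $a$, and $\hat A_{t,a}$ is their mean.
2. It selects an equilibrium $(x_t,y_t)$ of $B_t$ by an arbitrary fixed measurable rule.
3. It observes one entry $a_t$, equal to $(i,j)$ with probability $x_{t,i}y_{t,j}$.

Let $\mathcal R_T$ be the sum of the gaps of the first $T$ strategy pairs played, including the initial $mn$.

**Theorem 1** (Abe, Ariu and Wang [1, Theorem 5.1]). *Suppose $A$ has a unique equilibrium $(x^\star,y^\star)$. There are finite nonnegative constants, depending only on $(A,\sigma,m,n)$, such that for all $T>mn$*
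$$\mathbb E\mathcal R_T\le C_{\rm mix}\sqrt T+C_{\rm out}\log(eT)+C_0 .$$
*Moreover, $C_{\rm mix}=0$ if the equilibrium is pure, and $C_{\rm out}=0$ if it is fully mixed.*

**Previous work.** The only proof I know is the original one, which uses more than twenty lemmas [1, Appendices A–C]. That paper also finds $\lim\mathbb E\mathcal R_T/\sqrt T$. For supports of size $d$, with $\sigma$ and certain geometric quantities fixed, it obtains
$$C_{\rm mix}=O\big(d\sqrt{\log(ed)}\big),\qquad C_{\rm out}=O\big(d(m+n-2d)(1+\log mn)^3\big).$$

**What is new.** The contribution is the proof in Sections 2–4. The difficulty in Theorem 1 is that a sampled equilibrium with a wrong support need not observe the entries that caused the mistake. Two changes make this step short.

* We use a Gaussian inequality, (6) below, that holds for *every* mean. The corresponding comparison in [1] needs a nonpositive mean, so rounds with a badly centred posterior require a separate analysis there.
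* We charge a mistake to the *size of the error* at the observed entry, whereas [1] charges it to a visit to an under-sampled entry. A very inaccurate row may be played with small probability, but in the situation we need, probability times error is bounded below. This removes the count thresholds, the confidence events, the conditional moment estimates, and the split into one-sided and two-sided supports.

Section 5 is not needed for Theorem 1. It recovers the exact limit and improves the factor $(1+\log mn)^3$ to $\sqrt{\log mn}$. The lower bounds in [1] are separate results and are not treated here.

**Borrowed ideas.** From [1] I keep the restricted game and its margins, the identity (4), conditioning on all the noise, the variables $D_a$, and the idea of looking at draws in which one outside action is barely profitable. Dividing by the probability of a favourable draw is the method of Agrawal and Goyal [2], used for many coordinates at once by Wang and Chen [7]. Inequality (6) is a form of the classical Gaussian Cheeger inequality (see [4]), and we prove it below.

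Beyond the minimax theorem and textbook probability, we use one classical fact, *strict complementarity* [5, 6]: every zero-sum matrix game has an equilibrium in which each player gives positive probability to all of their pure best responses.

## 2. Matrices near $A$

Shifting and rescaling the payoffs preserves equilibria and rescales the gap. We may therefore assume that **$\sigma=1$ and $A$ has value $0$**. The map $A\mapsto-A^\top$ exchanges the players, so every statement about rows has a column version. Write $\|\cdot\|$ for the largest absolute entry. Every gap is at most $2\|A\|$.

Let $I,J$ be the supports of $x^\star,y^\star$, and let $2p$ be the smallest positive coordinate of these two vectors. Strict complementarity gives
$$(Ay^\star)_i<0\quad(i\notin I),\qquad (x^{\star\top}A)_j>0\quad(j\notin J).\tag{1}$$

Fix $\rho\in(0,1]$ so small that, for all mixed strategies $x,y$,
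$$\max_{i\in I}(Ay)_i\le3\rho\ \Longrightarrow\ y_j\ge p\ \ (j\in J)\ \text{ and }\ (Ay)_i\le-5\rho\ \ (i\notin I),\tag{2}$$
$$\min_{j\in J}(x^\top A)_j\ge-3\rho\ \Longrightarrow\ x_i\ge p\ \ (i\in I)\ \text{ and }\ (x^\top A)_j\ge5\rho\ \ (j\notin J).\tag{3}$$
Such a $\rho$ exists. If $\max_{i\in I}(Ay)_i\le0$, then by (1) the strategy $(1-\varepsilon)y^\star+\varepsilon y$ is optimal for small $\varepsilon>0$, so $y=y^\star$. Hence the compact sets $\{y:\max_{i\in I}(Ay)_i\le3\rho\}$ shrink to $\{y^\star\}$ as $\rho\downarrow0$. With (1) this gives (2), and (3) is symmetric.

Call $I\times J$ the *core* and $(I^c\times J)\cup(I\times J^c)$ the *cross*. Let $K$ be the number of cross entries. Given a matrix $B$, write $F=B-A$, and call an entry $a$ *accurate* if $|F_a|\le\rho$.

**Lemma 1.** *Suppose every core entry of $B$ is accurate.*

*(a) The game $B_{I,J}$ has a unique equilibrium $(\bar x,\bar y)$, which we extend by zeros. Its value satisfies $|\bar v|\le\rho$. For $i\in I$ and $j\in J$ we have $\bar x_i,\bar y_j\ge p$ and $(B\bar y)_i=(\bar x^\top B)_j=\bar v$. Moreover,*
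$$\operatorname{Gap}(\bar x,\bar y)=\max_{j\in J}(\bar x^\top F)_j-\min_{i\in I}(F\bar y)_i\le2\max_{a\in I\times J}|F_a|.\tag{4}$$

*(b) Define the* margins *$U_i=(B\bar y)_i-\bar v$ for $i\notin I$, and $V_j=\bar v-(\bar x^\top B)_j$ for $j\notin J$. Then*
$$U_i\le\max_{j\in J}|F_{ij}|-4\rho,\qquad V_j\le\max_{i\in I}|F_{ij}|-4\rho.\tag{5}$$
*If all margins are negative, $(\bar x,\bar y)$ is the only equilibrium of $B$.*

*Proof.* The game $A_{I,J}$ has value $0$, so $|\bar v|\le\rho$. Every equilibrium of $B_{I,J}$ therefore satisfies the hypotheses of (2) and (3). Its coordinates in $I$ and $J$ are thus at least $p$, and so all core actions give payoff exactly $\bar v$.

If a player had two optimal strategies, every strategy on the line through them would satisfy these payoff equalities and be optimal. That line reaches a strategy with a zero core coordinate, which is impossible. This proves uniqueness.

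For $i\in I$ we have $(A\bar y)_i=\bar v-(F\bar y)_i\ge-2\rho$. For $i\notin I$, (2) gives $(A\bar y)_i\le-5\rho$. Hence $\max_i(A\bar y)_i=\bar v-\min_{i\in I}(F\bar y)_i$, and $U_i\le-4\rho+(F\bar y)_i$. Together with the column versions, these give (4) and (5).

If all margins are negative, $(\bar x,\bar y)$ is an equilibrium of $B$. Any equilibrium of $B$ consists of best responses to $\bar y$ and $\bar x$. It is therefore supported on the core and equals $(\bar x,\bar y)$. ∎

Call $B$ *regular* if its core is accurate and all margins are negative. Call it *misleading* if its core is accurate and some margin is nonnegative. By (5), a matrix whose entries are all accurate is regular.

**Lemma 2.** *Let $i\notin I$. Suppose all core and cross entries outside $\{i\}\times J$ are accurate, and $0<U_i\le\rho$. Then every equilibrium $(x,y)$ of $B$ satisfies*
$$y_j\ge p\quad(j\in J),\qquad x_i\|F\|>\rho/2 .$$

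*Proof.* Let $w$ be the value of $B$. By (5), all margins other than $U_i$ are at most $-\rho$. In particular $\bar x$ guarantees $\bar v$, so
$$\bar v\le w\le x^\top B\bar y\le\bar v+\rho x_i-\rho\sum_{k\notin I\cup\{i\}}x_k .$$
Thus $-\rho\le w\le2\rho$ and $\sum_{k\notin I}x_k\le2x_i$. The rows in $I$ are accurate, so $(Ay)_k\le w+\rho\le3\rho$ for $k\in I$. Now (2) gives $y_j\ge p$ on $J$.

Suppose $x_i\|F\|\le\rho/2$. For every column $j$ we then have $|(x^\top F)_j|\le\rho+2x_i\|F\|\le2\rho$, and hence $(x^\top A)_j\ge w-2\rho\ge-3\rho$. By (3), $x$ is positive on $I$, and $(x^\top B)_j\ge3\rho>w$ for $j\notin J$.

It follows that $(By)_k=w$ for all $k\in I$, and that $y$ is supported on $J$. So $w=\bar x^\top By=\bar v$, and $y$ is optimal in $B_{I,J}$. Therefore $y=\bar y$ and $U_i=(By)_i-w\le0$, a contradiction. ∎

## 3. One round

Let $U$ be Gaussian with any mean and with variance in $(0,1]$. Then
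$$\mathbb P(U\le0)\,\mathbb P(U\ge0)\le\frac3\rho\,\mathbb P(0<U\le\rho).\tag{6}$$
To see this, let $f$ be the density of $U$, and let $u$ lie $z$ standard deviations from the mean. The smaller tail at $u$ is at most $\frac12e^{-z^2/2}\le2f(u)$. For $u\in(0,\rho)$ this gives $\mathbb P(U\le0)\mathbb P(U>\rho)\le2f(u)$. Average over $u\in(0,\rho)$ and add $\mathbb P(0<U\le\rho)$ to both sides. Since $1+2/\rho\le3/\rho$, we obtain (6).

The next lemma is the main step. Theorem 1 uses only $\lambda=1$, in which case $\pi$ is the probability that all entries are accurate.

**Lemma 3.** *Let $B$ have independent Gaussian entries with arbitrary means and with variances in $(0,1]$. Let $(x,y)$ be its selected equilibrium. For $\lambda\ge1$, let $\pi$ be the probability that the core and cross are accurate and $\|F\|\le\lambda\rho$. Then*
$$\pi\,\mathbb P(B\text{ is misleading})\le\frac{12\lambda}{p\rho^2}\ \mathbb E\sum_{(i,j)\in\rm cross}x_iy_j\,(|F_{ij}|-\rho)_+ .$$

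*Proof.* Condition on the core entries, assumed accurate, and fix $i\notin I$. The margin $U_i$ is Gaussian with variance in $(0,1]$, and it depends only on the entries in $\{i\}\times J$.

Let $H$ be the event that all entries outside the core and outside $\{i\}\times J$ satisfy the bounds defining $\pi$. This event is independent of $U_i$. By (5), accuracy on $\{i\}\times J$ implies $U_i\le0$, so $\pi\le\mathbb P(H)\mathbb P(U_i\le0)$. Hence (6) gives
$$\pi\,\mathbb P(U_i\ge0)\le\frac3\rho\,\mathbb P\big(H\cap\{0<U_i\le\rho\}\big).$$

On the event on the right, choose $j\in J$ maximizing $|F_{ij}|$. By (5), $|F_{ij}|>4\rho$, and so $\|F\|\le\lambda|F_{ij}|$. Lemma 2 yields
$$x_iy_j(|F_{ij}|-\rho)\ge\frac p2\,x_i|F_{ij}|\ge\frac{p\rho}{4\lambda}.$$
Consequently
$$\pi\,\mathbb P(U_i\ge0)\le\frac{12\lambda}{p\rho^2}\ \mathbb E\sum_{j\in J}x_iy_j(|F_{ij}|-\rho)_+ .$$
Sum over $i\notin I$, add the column versions, and integrate over accurate cores. ∎

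## 4. Proof of Theorem 1

Generate the noise in advance as a table $\xi=(\xi_{a,k})$ of independent standard normals. The $k$th observation of $a$ is $A_a+\xi_{a,k}$. Put $Z_{a,k}=(\xi_{a,1}+\dots+\xi_{a,k})/\sqrt k$, which is standard normal. The error $F_t=B_t-A$ has entries
$$F_{t,a}=\frac{Z_{a,N_{t,a}}+G_{t,a}}{\sqrt{N_{t,a}}},\tag{7}$$
where the $G_{t,a}$ are independent standard normals, independent of $\xi$.

Let $\mathbb P_t$ and $\mathbb E_t$ denote conditioning on the *whole* table and on all rounds before $t$. Under $\mathbb P_t$, the matrix $B_t$ satisfies the hypotheses of Lemma 3. Note that $N_{t,a}\le t$, and that the rounds with $a_t=a$ have distinct counts $N_{t,a}$.

### Step 1. An accurate draw is always possible

Define the following functions of the table, where $c=\mathbb P(|\mathcal N(0,1)|\le\rho/2)$:
$$D_a=\sup_{k\ge1}\big(|Z_{a,k}|-\rho\sqrt k/2\big)_+,\qquad D=\Big(\sum_aD_a^2\Big)^{1/2},\qquad W=c^{-mn}e^{D^2/2}.$$
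We can write $Z_{a,N_{t,a}}=z'+z$ with $|z'|\le\rho\sqrt{N_{t,a}}/2$ and $|z|\le D_a$, where $z$ is fixed under $\mathbb P_t$. Then
$$|F_{t,a}|\le\frac\rho2+\frac{|z+G_{t,a}|}{\sqrt{N_{t,a}}}\le\frac\rho2+\frac{D_a+|G_{t,a}|}{\sqrt{N_{t,a}}}.\tag{8}$$
So $a$ is accurate whenever $|z+G_{t,a}|\le\rho/2$. With $\varphi$ the standard normal density, this event has probability
$$e^{-z^2/2}\int_{-\rho/2}^{\rho/2}\varphi(u)\cosh(uz)\,du\ge c\,e^{-D_a^2/2}.$$
Multiplying over the entries gives
$$\mathbb P_t(\text{all entries of }B_t\text{ are accurate})\ge1/W.\tag{9}$$

For $u\ge0$, a union bound gives
$$\mathbb P(D_a>u)\le\sum_{k\ge1}e^{-(u+\rho\sqrt k/2)^2/2}\le e^{-u^2/2-\rho u/2}\sum_{k\ge1}e^{-\rho^2k/8}.$$
Integrating this tail shows that $\mathbb E[(1+D_a)^3e^{D_a^2/2}]<\infty$. The $D_a$ are independent and $1+D\le\prod_a(1+D_a)$, so
$$\mathbb E[W(1+D)^3]<\infty.\tag{10}$$
Finally, for every real $s$, the two cases $|s|\le2D$ and $|s|>2D$ give
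$$W(2+|s|)^3\le8W(1+D)^3+c^{-mn}e^{s^2/8}(2+|s|)^3 .$$
Taking $s=Z_{a,k}$ shows that $C_1:=\sup_{a,k}\mathbb E[W(2+|Z_{a,k}|)^3]$ is finite.

### Step 2. Errors in the core

Let $a$ be a core entry and let $r\in\{1,3\}$. An accurate draw is regular, so (9) and Lemma 1 give $\mathbb P_t(a_t=a)\ge p^2/W$. By (7) and Minkowski's inequality, $\mathbb E_t|F_{t,a}|^r\le h(N_{t,a})$, where $h(k)=(2+|Z_{a,k}|)^rk^{-r/2}$. Therefore
$$\sum_{t\le T}\mathbb E|F_{t,a}|^r\le\mathbb E\Big[\frac W{p^2}\sum_{t\le T}\mathbf 1\{a_t=a\}\,h(N_{t,a})\Big]\le\sum_{k\le T}\frac{\mathbb E[Wh(k)]}{p^2}\le\frac{C_1}{p^2}\sum_{k\le T}k^{-r/2}.\tag{11}$$

For $r=1$ this is at most $2C_1\sqrt T/p^2$. For $r=3$ it is bounded in $T$. By Markov's inequality, the expected total number of rounds with an inaccurate core entry is therefore a finite constant $C_2$.

### Step 3. Misleading rounds

Let $M_t$ be the event that $B_t$ is misleading, and put
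$$X_t=\mathbf 1\{a_t\in\text{cross}\}\,(|F_{t,a_t}|-\rho)_+ .$$
Under $\mathbb P_t$, the expectation in Lemma 3 is exactly $\mathbb E_tX_t$.

Let $\Gamma_a=\max_{t\le T}|G_{t,a}|$. By (8) and the identity $\int_0^\infty(b/\sqrt u-\rho/2)_+\,du=2b^2/\rho$ for $b\ge0$,
$$\sum_{t\le T}X_t\le\sum_{a\in\rm cross}\ \sum_{k\ge1}\Big(\frac{D_a+\Gamma_a}{\sqrt k}-\frac\rho2\Big)_+\le\frac4\rho\sum_{a\in\rm cross}(D_a^2+\Gamma_a^2).$$
The variable $\Gamma_a$ is independent of $\xi$, and $\mathbb Ee^{\Gamma_a^2/4}\le\sqrt2\,T$. Jensen's inequality gives $\mathbb E\Gamma_a^2\le4\log(eT)$. Hence
$$\sum_{t\le T}\mathbb E[X_t\mid\xi]\le\frac4\rho\big(D^2+4K\log(eT)\big).\tag{12}$$
Lemma 3 with $\lambda=1$, together with (9), now yields
$$\sum_{t\le T}\mathbb P(M_t\mid\xi)\le\frac{48\,W}{p\rho^3}\big(D^2+4K\log(eT)\big).\tag{13}$$
By (10), taking expectations gives $\sum_{t\le T}\mathbb P(M_t)\le C_3(1+K\log(eT))$ for a finite constant $C_3$.

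### Step 4. Conclusion

Every draw has an inaccurate core entry, is misleading, or is regular. Thus
$$\mathbb E\mathcal R_T\le2\|A\|\Big(mn+C_2+\sum_{t\le T}\mathbb P(M_t)\Big)+\sum_{t\le T}\mathbb E\big[\mathbf 1\{B_t\text{ regular}\}\operatorname{Gap}(x_t,y_t)\big].\tag{14}$$
In a regular round the algorithm plays the core equilibrium. By (4) and (11), the last sum is at most $4C_1|I||J|\sqrt T/p^2$. Together with Step 3, this proves the bound.

If the equilibrium is pure, the core equilibrium is $(x^\star,y^\star)$ itself, so the last sum vanishes and $C_{\rm mix}=0$. If it is fully mixed, then $K=0$, so $C_{\rm out}=0$. None of the constants depends on $T$ or on the selection rule. ∎

## 5. Complements: the leading constants

The constants just obtained can be exponential in $mn$. This section shows that the loss can be confined to $C_0$. The dependence of $C_0$ on the dimension is also unrestricted in [1].

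### 5.1 The exact coefficient

Put $\nu_{ij}=x_i^\star y_j^\star$. Let $Q$ have independent entries $Q_a\sim\mathcal N(0,2\sigma^2/\nu_a)$ on the core, and zeros elsewhere. Define
$$\Psi=\max_{j\in J}(x^{\star\top}Q)_j-\min_{i\in I}(Qy^\star)_i,\qquad\Lambda=\mathbb E\Psi .$$

**Theorem 2** ([1, Theorem 5.2]). *Under the hypotheses of Theorem 1, $\mathbb E\mathcal R_T/\sqrt T\to2\Lambda$. Moreover, $\Lambda=0$ if the equilibrium is pure, and $\Lambda>0$ otherwise.*

*Proof.* We follow the outline in [1], using Section 4 as input, and again take $\sigma=1$. Let $g_t$ be the gap of the core equilibrium $(\bar x_t,\bar y_t)$ of $B_t$ if the core is accurate, and $0$ otherwise. Let $L_t$ count the rounds before $t$ that are not regular. Steps 2 and 3 give $\mathbb EL_t=O(\log t)$, so
$$\mathbb E\mathcal R_T=\sum_{t\le T-mn}\mathbb Eg_t+O(\log T).$$
It suffices to prove that $\sqrt t\,\mathbb Eg_t\to\Lambda$.

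*Counts.* By compactness and uniqueness, for every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\|x-x^\star\|_1+\|y-y^\star\|_1\le\varepsilon+C_\varepsilon\operatorname{Gap}(x,y)\quad\text{for all }x,y.\tag{15}$$
For a core entry $a=(i,j)$, write $N_{t,a}=1+\sum_{s<t}x_{s,i}y_{s,j}+\mu_t$, where $\mu_t$ is a martingale with $\mathbb E\mu_t^2\le t$. Theorem 1 and (15) give $N_{t,a}/t\to\nu_a$ in probability. Also $N_{t,a}\ge p^2(t-L_t)+\mu_t$, so the inequalities of Markov and Chebyshev give
$$\mathbb P(N_{t,a}<p^2t/2)\le\mathbb P(L_t>t/4)+\mathbb P(|\mu_t|>p^2t/4)=O(t^{-1}\log t).\tag{16}$$

*Limit law.* We use Anscombe's argument [3]. Put $S_{a,k}=\sqrt k\,Z_{a,k}$ and $k_a=\lceil\nu_at\rceil$. Kolmogorov's inequality gives
$$\mathbb P\Big(\max_{|k-k_a|\le\delta t}|S_{a,k}-S_{a,k_a}|>\varepsilon\sqrt t\Big)\le2\delta/\varepsilon^2 .$$
Since $\delta>0$ is arbitrary and $N_{t,a}/t\to\nu_a$, equation (7) becomes
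$$\sqrt t\,F_{t,a}=(Z_{a,k_a}+G_{t,a})/\sqrt{\nu_a}+o_{\mathbb P}(1).$$
The leading terms have the joint law of the core of $Q$. In particular the core errors tend to $0$ in probability. By (4) and (15), $(\bar x_t,\bar y_t)\to(x^\star,y^\star)$ in probability. The identity in (4) then shows that $\sqrt t\,g_t\to\Psi$ in distribution.

*Expectations.* By (16), the event that some core count is below $p^2t/2$ contributes $o(1)$ to $\sqrt t\,\mathbb Eg_t$. Outside that event,
$$\sqrt t\,g_t\le\frac4{p^2}\sum_{a\in I\times J}\Big(\max_{k\le t}\frac{|S_{a,k}|}{\sqrt t}+|G_{t,a}|\Big).$$
The right side is bounded in $L^2$ by Doob's inequality. Uniform integrability gives $\sqrt t\,\mathbb Eg_t\to\Lambda$.

Finally, $\Lambda$ is the sum of two expected maxima of independent, nondegenerate, centred Gaussians, one over $J$ and one over $I$. Such an expectation is zero for one variable and positive for two or more. ∎

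### 5.2 Dependence on the dimension

Put $d=\max(|I|,|J|)$. Uniqueness in fact forces $|I|=|J|$ [5], so that $K=d(m+n-2d)$. We need this only to compare with [1].

**Proposition 3.** *After changing $C_0$, Theorem 1 holds with*
$$C_{\rm mix}=6\sigma\sqrt{(\log d)/p},\qquad C_{\rm out}=C'K\sqrt{\log mn},$$
*where $C'$ depends only on $\sigma,\|A\|,p,\rho$.*

The proof is asymptotic and does not give an explicit $C_0$.

*Proof.* The Gaussians in $\Psi$ have variances $2\sigma^2/y_j^\star$ and $2\sigma^2/x_i^\star$, all at most $\sigma^2/p$. The usual bound for Gaussian maxima gives $2\Lambda\le4\sqrt2\,\sigma\sqrt{(\log d)/p}$. Since $4\sqrt2<6$, Theorem 2 settles the non-pure case.

For the pure case, by (14), it is enough to prove that
$$\limsup_{T\to\infty}\frac1{\log T}\sum_{t\le T}\mathbb P(M_t)\le C(p,\rho)\,K\sqrt{\log mn}.\tag{17}$$
We prove this for any unique equilibrium, with $\sigma=1$. Fix a table with $D<\infty$ and put
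$$\lambda=1+\big(\max_aD_a+\sqrt{2\log(2mn)}\big)/\rho .$$
Call a round *late* if all core and cross counts are at least $4\lambda^2$, and *early* otherwise.

*Late rounds.* With probability at least $1/2$, all $|G_{t,a}|$ in round $t$ are at most $\sqrt{2\log(2mn)}$. In a late round, (8) then shows that the core and cross are accurate and that $\|F_t\|\le\lambda\rho$. So Lemma 3 applies with $\pi\ge1/2$.

*Early rounds.* We claim there is $\delta=\delta(\xi)>0$ such that $\mathbb P_t(a_t=a)\ge\delta$ whenever $a$ is a core or cross entry with $N_{t,a}<4\lambda^2$. Given the table, the expected number of early rounds is then at most $4\lambda^2mn/\delta$.

Step 2 proves the claim for core entries. By symmetry it remains to treat $a=(i,j)$ with $i\notin I$ and $j\in J$. With probability at least $1/W$, all other entries are accurate. Given such values, $U_i=\bar y_jF_{t,a}-u$ for a fixed $u$ with $3\rho\le u\le\|A\|+2\rho$, by Lemma 1.

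The condition $0<U_i\le\rho$ therefore says that $F_{t,a}$ lies in an interval of length at least $\rho$ inside $[0,R]$, where $R=(\|A\|+3\rho)/p$. On this interval Lemma 2 gives $x_{t,i}y_{t,j}\ge p\rho/(2R)$. While $N_{t,a}<4\lambda^2$, the variable $F_{t,a}$ has one of finitely many Gaussian laws, and their densities have a positive lower bound on $[0,R]$. This proves the claim.

*Summation.* Applying Lemma 3 in the late rounds and using (12), we get almost surely
$$\limsup_{T\to\infty}\frac1{\log(eT)}\sum_{t\le T}\mathbb P(M_t\mid\xi)\le\frac{384\,\lambda K}{p\rho^3}.$$
By (10) and (13), these ratios are dominated by one integrable variable. The reverse Fatou lemma therefore allows us to take expectations. Jensen's inequality gives $\mathbb E\max_aD_a\le\sqrt{2\log(mn\,\mathbb Ee^{D_a^2/2})}$, and $\mathbb Ee^{D_a^2/2}$ depends only on $\rho$. Thus $\mathbb E\lambda\le C(\rho)\sqrt{\log mn}$, which proves (17). ∎

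**Remark.** Our $\rho$ hides no further dependence on the dimension. Besides $\sigma$, $\|A\|$ and $p$, the quantities held fixed in [1] include a lower bound $\Delta$ on the slacks in (1). They also include $\kappa>0$ such that $\max_{i\in I}(Au)_i\ge\kappa\|u\|_1$ for every zero-sum vector $u$ supported on $J$, and likewise for the other player.

Suppose $y$ satisfies the hypothesis of (2) and has mass $\gamma$ outside $J$. Then $\Delta\gamma\le x^{\star\top}Ay\le3\rho$. Replacing that mass by $\gamma y^\star$ shows that
$$\|y-y^\star\|_1\le2\gamma+(3\rho+2\gamma\|A\|)/\kappa .$$
So $\rho$ can be chosen in terms of those fixed quantities alone.
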